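\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
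\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Borel subalgebras in odd characteristic]{Borel subalgebras of reductive and Jacobson--Witt Lie algebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper classifies the maximal solvable subalgebras, here called Borel subalgebras, of several families of Lie algebras over an algebraically closed field of characteristic $p>2$. The rank is allowed to be arbitrarily large compared with $p$. The conjugacy classes of Borel subalgebras of $\gl_n$ correspond to planar rooted forests of weight $n$. The same forests index the irreducible Borel subalgebras of $\gl_{p^n}$.

The Borel subalgebras of the Jacobson--Witt algebra $W_n$ are classified by pairs of forests. Yao and Chang conjectured that they form $n+1$ conjugacy classes. This is true for $n<p$ and false for every $n\geq p$. A classification is also obtained for the Lie algebra of any reductive group for which $p$ is good. There are finitely many classes, and there is only one precisely when the Dynkin diagram has no subdiagram of type $A_{p-1}$. Finally, the maximal locally solvable subalgebras of $\gl_\infty$ are determined.
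\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers a maximal solvable subalgebra of $\gl_n$ is the stabilizer of a complete flag, and any two maximal solvable subalgebras of a finite-dimensional Lie algebra are conjugate. Both statements fail over a field $k$ of characteristic $p$, since $x$ and $d/dx$ generate a nilpotent Lie algebra acting irreducibly on $k[x]/(x^p)$. This paper determines what replaces them when $k$ is algebraically closed and $p$ is odd. By a \emph{Borel subalgebra} we mean any maximal solvable subalgebra. It is not required to contain a maximal torus, or to be graded or triangularizable.

The basic result is Theorem \ref{glmain}. It gives bijections between the conjugacy classes of Borel subalgebras of $\gl_n$, of transitive Borel subalgebras of the Jacobson--Witt algebra $W_n$, and of irreducible Borel subalgebras of $\gl_{p^n}$. All three are indexed by the ways of writing $n$ as an ordered sum of powers of $p$, with each exponent written in the same way in turn. The number $b_n$ of classes therefore satisfies
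\begin{equation}\label{recursion}
b_0=1,\qquad b_n=\sum_{m\geq 0,\ p^m\leq n} b_m\,b_{n-p^m}\quad (n\geq1).
\end{equation}

Theorem \ref{wmain} lists all Borel subalgebras of $W_n$. For $p>3$, Yao and Chang \cite{YC} found two conjugacy classes in $W_1$ and conjectured that there are $n+1$ in $W_n$ \cite[Conjecture 4.4]{YC}. Shu \cite{Shu} proved that there are $n+1$ classes of homogeneous Borel subalgebras containing a maximal torus. Ou and Shu \cite{OS} studied triangularizable subalgebras of these, and remarked that the total number of classes was unknown. That number turns out to be $\sum_{m=0}^n b_mb_{n-m}$. So the conjecture holds if and only if $n<p$, and for fixed $p$ the number grows exponentially with $n$.

Theorem \ref{redmain} treats the Lie algebra of a connected reductive group in good odd characteristic. For $p>3$ it is classical that the Borel subalgebras containing a maximal torus are the Lie algebras of Borel subgroups; see \cite[\S14]{H}. Every other Borel subalgebra is shown to arise from a parabolic subgroup whose Levi factor has only components of types $A_{p^m-1}$. Theorem \ref{finmain} carries to odd characteristic the description of the maximal locally solvable subalgebras of $\gl_\infty$ by closed generalized flags, which is due over $\mathbb C$ to Dimitrov and Penkov \cite{DP} and was extended by Dan-Cohen \cite{D}.

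Each classification has two halves. Section \ref{stable} shows that every solvable subalgebra is conjugate to a subalgebra of one on an explicit list. Section \ref{borels} shows that there are no inclusions among the members of the list, even after conjugation. The proofs for $\gl_n$ and $W_n$ use only basic facts about restricted Lie algebras. Reductive groups not of type $A$ require a theorem of Premet and Stewart \cite{PS}, and $\gl_\infty$ requires one of Leinen and Puglisi \cite{LP}.

Several ingredients are not new. The reduction through wreath products to affine algebras imitates Jordan's analysis of maximal solvable permutation groups, for which see \cite{K}. The use of coinduced modules goes back to Blattner \cite{B}. Lemma \ref{imprimitive} is the inductive step in the theorem of Schue and Strade that irreducible modules of solvable restricted Lie algebras are induced from characters when $p>2$ \cite{Sch,St}; we include a proof in the form needed. Shchepochkina \cite{Shch} solved the analogous problem for the complex Lie superalgebra $\gl(m|n)$. Irreducible solvable subalgebras of $\gl_p$ are analyzed in \cite[\S5]{GNT}, for the purpose of counting pairs of matrices over finite fields.

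\section{Preliminaries}

\subsection{Notation and conventions}

The field $k$ is algebraically closed of characteristic $p>2$. Outside Section \ref{finitary} all spaces are finite dimensional. We say that $\fl$ is \emph{conjugate into} $\fl'$ if some conjugate of $\fl$ is contained in $\fl'$. Our reference for restricted Lie algebras is \cite{SF}. The restricted subalgebra generated by a subalgebra $\fl$ has the same derived algebra as $\fl$, so Borel subalgebras of a restricted Lie algebra are restricted.

Let $O_n=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, with maximal ideal $\fm$, and let $W_n=\bigoplus_i O_n\partial_i$ be its Lie algebra of derivations. Elements of $\fm$ giving a basis of $\fm/\fm^2$ are called \emph{coordinates}. Any two systems of coordinates differ by an automorphism of $O_n$. Conjugacy in $W_n$ refers to the group $\Aut O_n$, which is all of $\Aut W_n$ when $p>3$ \cite{J}.

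Grade $W_n$ by $\deg x_i=1$ and $\deg\partial_i=-1$. The component of degree $-1$ is the span $T_n$ of the $\partial_i$. The component of degree $0$ consists of the linear vector fields, and we identify it with $\gl(T_n)=\gl_n$ by the adjoint action. For a subalgebra $\fl\subset W_n$, the lowest-degree components of its elements span a graded subalgebra $\gr\fl=\bigoplus_i\gr_i\fl$, which is solvable if $\fl$ is. An automorphism $\sigma$ of $O_n$ has a linear part $\bar\sigma$, and $\gr(\sigma\fl)=\bar\sigma(\gr\fl)$.

Put $\fl_{(0)}=\{D\in\fl : D\fm\subset\fm\}$. We call $\fl$ \emph{transitive} if $\gr_{-1}\fl=T_n$, that is, if $\fl_{(0)}$ has codimension $n$ in $\fl$. In that case $\fl_{(0)}$ contains no nonzero ideal of $\fl$, because the lowest degree of a nonzero element of $\fl_{(0)}$ can always be decreased by a bracket with an element of $\fl$.

For subalgebras $\fs\subset\gl(U)$ and $\fd\subset W_m$, the \emph{wreath product} is
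$$\fs\wr\fd=(\fs\otimes O_m)\oplus(1\otimes\fd)\subset\gl(U\otimes O_m),$$
where $O_m$ acts on itself by multiplication. It is solvable if $\fs$ and $\fd$ are. Conjugating $\fs$ and $\fd$ conjugates $\fs\wr\fd$. If $U=O_d$ and $\fs\subset W_d$, then $\fs\wr\fd\subset W_{d+m}$. With this understood, the operation $\wr$ is associative.

\subsection{Solvable Lie algebras}

\begin{lemma}\label{extremal}
If elements $a,b$ of a solvable Lie algebra satisfy $[a,[a,b]]=ca$ with $0\neq c\in k$, then $a=0$.
\end{lemma}

\begin{proof}
If $a$ lies in one term of the derived series, then so does $[a,b]$, and hence $a$ lies in the next term.
\end{proof}

\begin{lemma}\label{rankone}
Let $U\subset V$ be a subspace, and let $\fl\subset\gl(V)$ be a solvable subalgebra containing $\Hom(V/U,U)$. Then $U$ is stable under $\fl$.
\end{lemma}

\begin{proof}
Suppose $b\in\fl$ and $v\in U$ satisfy $bv\notin U$. Choose a functional $\phi$ with $\phi(U)=0$ and $\phi(bv)=1$, and let $a=v\otimes\phi\in\fl$. Then $a^2=0$ and $aba=a$. Hence $[a,[a,b]]=-2a$, contradicting Lemma \ref{extremal}.
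\end{proof}

\begin{lemma}\label{selfdual}
An irreducible module $V$ over a solvable Lie algebra which carries a nonzero invariant bilinear form is one dimensional.
\end{lemma}

\begin{proof}
Let $\fl\subset\gl(V)$ be the image of the algebra, and let $\fj$ be an abelian ideal of $\fl$. For $a\in\fj$ the map $\ad(a^p)=(\ad a)^p$ vanishes on $\fl$, so $a^p$ is a scalar. Since $p$ is odd, $a^p$ is skew for the form, and therefore $a^p=0$. The common kernel of $\fj$ is thus a nonzero submodule, so $\fj=0$. It follows that $\fl=0$.
\end{proof}

\subsection{Coinduced modules}

Let $\fl$ be a restricted Lie algebra and $\fh$ a restricted subalgebra of codimension $m$. Write $u(\fl)$ for the restricted enveloping algebra, with counit $\varepsilon$ and coproduct $\Delta z=\sum z'\otimes z''$. For a restricted $\fh$-module $U$, let
$$\Co U=\Co_\fh^\fl U=\Hom_{u(\fh)}(u(\fl),U),\qquad (af)(z)=f(za)\quad(a\in\fl).$$
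Convolution makes $\Co k$ a commutative algebra on which $\fl$ acts by derivations, and makes $\Co U$ a module over it. If $U$ is an algebra on which $\fh$ acts by derivations, then $\Co U$ is an algebra on which $\fl$ acts by derivations. An $\fh$-map $\phi:E\to U$ from a restricted $\fl$-module gives an $\fl$-map $E\to\Co U$, sending $v$ to $z\mapsto\phi(zv)$. This construction respects products.

Fix a basis $e_1,\dots,e_m$ of a complement of $\fh$ in $\fl$.

\begin{lemma}\label{wreath}
There is an algebra isomorphism $\Co k\cong O_m$ under which the constant term of $f$ is $f(1)$ and the coefficient of $x_i$ is $f(e_i)$. The image $\fd$ of $\fl$ in $W_m$ is transitive.

If $\fs$ is the image of $\fh$ in $\gl(U)$, there is an isomorphism of $O_m$-modules $\Co U\cong U\otimes O_m$ under which $a\in\fl$ acts as $\theta_a+1\otimes D_a$. Here $\theta_a\in\fs\otimes O_m$, and $D_a$ is the image of $a$ in $\fd$. In particular $\fl$ acts through $\fs\wr\fd$. If $U$ is an algebra as above, this is an isomorphism of algebras.
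\end{lemma}

\begin{proof}
Let $C\subset u(\fl)$ be spanned by the monomials $e^{(\alpha)}=\prod_i e_i^{\alpha_i}/\alpha_i!$ with $0\leq\alpha_i<p$. Since $\Delta e^{(\alpha)}=\sum_{\beta+\gamma=\alpha}e^{(\beta)}\otimes e^{(\gamma)}$, this is a subcoalgebra, with dual algebra $O_m$. By the Poincar\'e--Birkhoff--Witt theorem, multiplication $u(\fh)\otimes C\to u(\fl)$ is bijective. Restriction to $C$ therefore gives isomorphisms $\Co U\cong\Hom(C,U)=U\otimes O_m$, compatible with all products.

Define coalgebra maps $\pi:u(\fl)\to u(\fh)$ and $q:u(\fl)\to C$ by $\pi(hc)=\varepsilon(c)h$ and $q(hc)=\varepsilon(h)c$. Then $z=\sum\pi(z')q(z'')$ for every $z$. For $c\in C$ and $a\in\fl$ one has $\Delta(ca)=\sum(c'a\otimes c''+c'\otimes c''a)$. Consequently
$$ca=\sum\pi(c'a)\,c''+q(ca),\qquad \Delta\pi(ca)=\pi(ca)\otimes1+1\otimes\pi(ca).$$
The second equation says that $\pi(ca)$ is primitive, so $\pi(ca)\in\fh$. The first gives
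$$(af)(c)=\sum\pi(c'a)f(c'')+f(q(ca)).$$
The sum is the action on $f$ of the element $c\mapsto\pi(ca)$ of $\Hom(C,\fh)=\fh\otimes O_m$, and it vanishes when $U=k$. The last term is therefore $(1\otimes D_a)f$ evaluated at $c$. Finally, $D_{e_i}(x_j)$ has constant term $\delta_{ij}$, so $\fd$ is transitive.
\end{proof}

\begin{lemma}\label{orbit}
Let $\fl\subset W_n$ be a restricted subalgebra, and let $\fh=\fl_{(0)}$ have codimension $m$. There is a surjective $\fl$-equivariant algebra homomorphism $O_n\to\Co k\cong O_m$, which is bijective if $\fl$ is transitive. Hence two transitive restricted subalgebras $\fl,\fl'\subset W_n$ are conjugate whenever the pairs $(\fl,\fl_{(0)})$ and $(\fl',\fl'_{(0)})$ of restricted Lie algebras are isomorphic.
\end{lemma}

\begin{proof}
Evaluation at $0$ is an $\fh$-map $O_n\to k$, and it induces the homomorphism. The image of $f$ has linear part $\sum_i(e_if)(0)\,x_i$. The $e_i$ are linearly independent at $0$, so every linear form occurs, and the map is onto. The rest follows by comparing dimensions.
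\end{proof}

\subsection{Forests}

\begin{defn}
A \emph{forest} is defined recursively to be a finite sequence $\lambda=(\lambda_1,\dots,\lambda_r)$ of forests, starting from the empty sequence $\varnothing$. Its \emph{weight} is $|\lambda|=\sum_i p^{|\lambda_i|}$, with $|\varnothing|=0$. The concatenation of $\lambda$ and $\mu$ is written $\lambda\mu$.
\end{defn}

These are the usual planar rooted forests: $\lambda_i$ is what remains of the $i$th tree when its root is deleted. Note that $|\lambda_i|<|\lambda|$. Sorting forests by their first entry shows that the number of forests of weight $n$ is the number $b_n$ of (\ref{recursion}).

For $\fs\subset\gl_d$ let $\fa(\fs)=T_d\oplus\fs\subset W_d$. To a forest $\lambda=(\lambda_1,\dots,\lambda_r)$ of weight $n$ we attach three Lie algebras, by recursion on $n$:
\begin{itemize}
\item $\fb(\lambda)\subset\gl_n$ consists of all block upper triangular matrices whose $i$th diagonal block lies in $\fs(\lambda_i)$ for each $i$;
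\item $\fd(\lambda)=\fa(\fs(\lambda_1))\wr\cdots\wr\fa(\fs(\lambda_r))\subset W_n$;
\item $\fs(\lambda)=\gl_1\wr\fd(\lambda)=O_n\oplus\fd(\lambda)\subset\gl(O_n)=\gl_{p^n}$.
\end{itemize}
The recursion starts from $\fb(\varnothing)=\fd(\varnothing)=0$ and $\fs(\varnothing)=\gl_1$.

\begin{lemma}\label{standard}
Let $\lambda$ and $\mu$ be forests, with $|\lambda|=n$.
\begin{enumerate}
\item The algebras $\fb(\lambda)$, $\fd(\lambda)$, and $\fs(\lambda)$ are solvable. Moreover $\fd(\lambda)\wr\fd(\mu)=\fd(\lambda\mu)$ and $\fs(\lambda)\wr\fd(\mu)=\fs(\lambda\mu)$.
\item The algebra $\fd(\lambda)$ is graded, with $\gr_{-1}\fd(\lambda)=T_n$ and $\gr_0\fd(\lambda)=\fb(\lambda)$.
\item The algebra $\fs(\lambda)$ is irreducible, and it is traceless if $n>0$.
\item The $\fb(\lambda)$-stable subspaces of $k^n$ are exactly the members of the flag $0=V_0\subset\cdots\subset V_r=k^n$ determined by the blocks.
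\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction and the associativity of $\wr$.

For (2), take graded transitive subalgebras $\fd'\subset W_d$ and $\fd''\subset W_m$, in coordinates $y_j$ and $x_i$ respectively. Then $\fd'\wr\fd''$ is graded and transitive. Its degree $0$ part is spanned by those of $\fd'$ and $\fd''$ and by the fields $x_i\partial_{y_j}$. These fields give all maps from the span of the $\partial_{x_i}$ to the span of the $\partial_{y_j}$. Now use induction on $r$.

For (3), a stable subspace of $O_n$ is an ideal preserved by all $\partial_i$, hence is $0$ or $O_n$. Let $n>0$. Multiplication by $f$ has trace $p^nf(0)=0$. Among the monomial vector fields only the $x_i\partial_i$ have nonzero diagonal entries, and their trace is $p^{n-1}\cdot p(p-1)/2=0$.

For (4), the submodule generated by $v\in V_i\setminus V_{i-1}$ contains $V_{i-1}$, because $\Hom(k^n/V_{i-1},V_{i-1})\subset\fb(\lambda)$. By (3) it equals $V_i$.
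\end{proof}

\section{Structures stable under a solvable subalgebra}\label{stable}

\subsection{Linear and transitive subalgebras}

\begin{prop}\label{contain}
\begin{enumerate}
\item An irreducible solvable subalgebra of $\gl_n$ is conjugate into $\fs(\lambda)$ for some forest with $p^{|\lambda|}=n$.
\item A solvable subalgebra of $\gl_n$ is conjugate into $\fb(\lambda)$ for some forest of weight $n$.
\item A transitive solvable subalgebra of $W_n$ is conjugate into $\fd(\lambda)$ for some forest of weight $n$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{imprimitive}
Let $\fl\subset\gl(V)$ be an irreducible solvable restricted subalgebra containing the scalars, and let $\dim V>1$. Then $V\cong\Co_\fh^\fl U$ for a proper restricted subalgebra $\fh$ and an irreducible restricted $\fh$-module $U$.
\end{lemma}

\begin{proof}
Let $\fj$ be minimal among the ideals of $\fl$ properly containing the scalars $k$. Then $\fj/k$ is abelian and is an irreducible $\fl$-module. The bracket defines an invariant alternating form on it. By Lemma \ref{selfdual} this form is zero, so $\fj$ is abelian.

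A common eigenvector of $\fj$ in $V^*$ provides $\chi\in\fj^*$ such that
$$V'=\sum_{a\in\fj}(a-\chi(a))V$$
is a proper subspace. It is nonzero because $\fj\neq k$. The stabilizer $\fh$ of $V'$ in $\fl$ is therefore a proper restricted subalgebra. For $b\in\fl$, $a\in\fj$, and $v\in V$ one has $b(a-\chi(a))v\equiv\chi([b,a])v$ modulo $V'$. Hence
\begin{equation}\label{isotropy}
\fh=\{b\in\fl:\chi([b,\fj])=0\}.
\end{equation}
Let $U=V/V'$. The induced map $V\to\Co U$ is injective, since $V$ is irreducible.

For $a\in\fj$ define $\tilde a\in\Co k$ by $\tilde a(z)=\chi(z\cdot a)$, where the dot denotes the adjoint action. The identity $za=\sum(z'\cdot a)z''$ in $u(\fl)$ shows that $a$ acts on $\Co U$ as multiplication by $\tilde a$. The linear part of $\tilde a\in O_m$ is $\sum_i\chi([e_i,a])x_i$. By (\ref{isotropy}) every linear form occurs, so the $\tilde a$ generate $O_m$. Thus the image of $V$ is an $O_m$-submodule of $U\otimes O_m$. It maps onto $U$ modulo $\fm$, so it is everything by Nakayama's lemma. Finally $U$ is irreducible, since a proper nonzero submodule of $U$ would coinduce to one of $V$.
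\end{proof}

\begin{lemma}\label{primitive}
Let $n\geq1$, and let $\fl\subset W_n$ be a transitive solvable restricted subalgebra in which $\fl_{(0)}$ is a maximal restricted subalgebra. Then $\fl$ is conjugate into $\fa(\fs)$ for some irreducible solvable $\fs\subset\gl_n$.
\end{lemma}

\begin{proof}
Let $\fj$ be a minimal ideal of $\fl$. It is abelian and not contained in $\fl_{(0)}$.

Suppose first that $a^p=0$ for all $a\in\fj$. Then $\fj+\fl_{(0)}$ is a restricted subalgebra, so it equals $\fl$. The intersection $\fj\cap\fl_{(0)}$ is then an ideal of $\fl$, hence zero. So $\fj$ is transitive, abelian, and $n$-dimensional, with zero $p$th power map. By Lemma \ref{orbit} we may assume $\fj=T_n$. A vector field normalizing $T_n$ has coefficients whose partial derivatives are constant, so it lies in $T_n\oplus\gl_n$. Thus $\fl=\fa(\fs)$ with $\fs=\fl\cap\gl_n$. The minimality of $\fj$ makes $\fs$ irreducible.

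Suppose next that $a^p\neq0$ for some $a\in\fj$. As $a^p$ is central, the center $\fz$ of $\fl$ is a nonzero restricted ideal, and so $\fl=\fz+\fl_{(0)}$. Then $\fl_{(0)}$ is an ideal, hence zero. Thus $\fl$ is abelian and has no proper nonzero restricted subalgebra. Its $p$th power map is semilinear and nonzero, hence injective. Since $k$ is algebraically closed, this map fixes some $t\neq0$. So $\fl=kt$ and $n=1$. By Lemma \ref{orbit}, $\fl$ is conjugate to $k(1+x)\partial\subset\fa(\gl_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contain}]
We prove the three statements together by induction on $n$. In each we may enlarge the given subalgebra $\fl$ to a Borel subalgebra, so that it is restricted and, in the linear cases, contains the scalars.

Statement (1) is trivial for $n=1$. For $n>1$, Lemmas \ref{imprimitive} and \ref{wreath} conjugate $\fl$ into $\fs\wr\fd$. Here $\fs\subset\gl(U)$ is irreducible and solvable, $\fd\subset W_m$ is transitive and solvable, and $n=p^m\dim U$ with $m\geq1$. Both $m$ and $\dim U$ are less than $n$. By induction $\fl$ is conjugate into some $\fs(\lambda)\wr\fd(\mu)=\fs(\lambda\mu)$.

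Statement (2) follows by applying (1) to the quotients of a maximal chain of $\fl$-stable subspaces.

For (3), suppose there is a restricted subalgebra $\fh$ strictly between $\fl_{(0)}$ and $\fl$, of codimension $m$ in $\fl$. Lemma \ref{orbit} and the transitivity of coinduction give equivariant algebra isomorphisms
$$O_n\cong\Co_{\fl_{(0)}}^\fl k\cong\Co_\fh^\fl\big(\Co_{\fl_{(0)}}^\fh k\big).$$
By Lemma \ref{wreath}, $\fl$ is conjugate into $\fd'\wr\fd''$ for transitive solvable subalgebras $\fd'\subset W_{n-m}$ and $\fd''\subset W_m$. By induction it is conjugate into some $\fd(\lambda)\wr\fd(\mu)=\fd(\lambda\mu)$. If there is no such $\fh$, then Lemma \ref{primitive} and statement (1) conjugate $\fl$ into some $\fa(\fs(\mu))$. This is $\fd(\lambda)$ for the forest $\lambda=(\mu)$ with one entry.
\end{proof}

\subsection{Stable ideals of the truncated polynomial algebra}

Let $\lambda$ and $\mu$ be forests of weights $m$ and $n-m$. Name the coordinates of $O_n$ as $x_1,\dots,x_m,y_1,\dots,y_{n-m}$, and let $I$ be the ideal generated by the $y_j$. Put
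$$\fn=\sum_i I\partial_{x_i}+\sum_j I^2\partial_{y_j},\qquad \fw(\lambda,\mu)=\big(\fb(\mu)\wr\fd(\lambda)\big)\oplus\fn.$$
Here $\fd(\lambda)$ acts on the $x_i$, and $\fb(\mu)$ is regarded as an algebra of linear vector fields in the $y_j$.

Grade $W_n$ for a moment by $\deg x_i=0$ and $\deg y_j=1$. Then $\fb(\mu)\wr\fd(\lambda)$ lies in degree $0$, and $\fn$ is the sum of the components of positive degree. So $\fw(\lambda,\mu)$ is a solvable subalgebra. It is also graded in the usual sense, and Lemma \ref{standard} gives
\begin{equation}\label{grw}
\gr_{-1}\fw(\lambda,\mu)=\sum_i k\partial_{x_i},\qquad \gr_0\fw(\lambda,\mu)=\fb(\lambda\mu).
\end{equation}
The off-diagonal block in the second formula is spanned by the fields $y_j\partial_{x_i}$.

\begin{prop}\label{wcontain}
Every solvable subalgebra $\fl\subset W_n$ is conjugate into some $\fw(\lambda,\mu)$.
\end{prop}

\begin{proof}
We may assume that $\fl$ is restricted. Let $\fh=\fl_{(0)}$ have codimension $m$, and let $I$ be the kernel of the map $O_n\to O_m$ of Lemma \ref{orbit}. This ideal is $\fl$-stable. Lift the coordinates of $O_m$ to elements $x_i\in O_n$. They can be completed to coordinates of $O_n$ by elements $y_j\in I$. The $y_j$ generate an ideal of codimension $p^m$, which must be $I$. Hence $I/I^2$ is a free $O_m$-module of rank $n-m$.

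The space $U=I/\fm I$ is a restricted $\fh$-module of dimension $n-m$. The projection $I/I^2\to U$ induces an $\fl$-map
$$I/I^2\to\Co U\cong U\otimes O_m.$$
This map is $O_m$-linear and bijective modulo the maximal ideal. Both sides are free, so it is an isomorphism. Choose the $y_j\in I$ afresh, so that their classes correspond to $u_j\otimes1$ for a basis $u_j$ of $U$. They still complete the $x_i$ to a system of coordinates.

In the notation of Lemma \ref{wreath}, any $a\in\fl$ now satisfies
$$a(x_i)\equiv D_a(x_i)\pmod I,\qquad a(y_j)\equiv\theta_a(u_j\otimes1)\pmod{I^2}.$$
Thus $\fl\subset(\fs\wr\fd)\oplus\fn$, where $\fd\subset W_m$ is transitive and solvable, and $\fs$ is a solvable algebra of linear vector fields in the $y_j$. By Proposition \ref{contain}, a change of the coordinates $x_i$ and a linear change of the $y_j$ put $\fd$ inside some $\fd(\lambda)$ and $\fs$ inside some $\fb(\mu)$. These changes preserve $\fn$.
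\end{proof}

\subsection{Parabolic subalgebras}\label{parabolic}

Let $G$ be a connected reductive group with Lie algebra $\fg$, and assume that $p$ is good for $G$. As $p$ is odd, this only requires $p>3$ if $G$ has an exceptional factor and $p>5$ if it has a factor $E_8$. A \emph{parabolic subalgebra} is the Lie algebra $\fp$ of a parabolic subgroup $P$. Let $\fu_P$ be the Lie algebra of the unipotent radical of $P$, let $\bar P$ be the adjoint group of the reductive quotient of $P$, and let $\pi_P:\fp\to\Lie\bar P$ be the natural map. The following facts are read off from root space decompositions.
\begin{enumerate}
\item[(P1)] The kernel of $\pi_P$ is solvable and contains $\fu_P$. The image contains every root space of $\Lie\bar P$.
\item[(P2)] Parabolic subgroups $Q\subset P$ correspond bijectively to parabolic subgroups $R\subset\bar P$, in such a way that $\fq=\pi_P^{-1}(\Lie R)$ and $\pi_P(\fu_Q)=\fu_R$.
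\item[(P3)] If $Q$ is a parabolic subgroup with $\fu_P\subset\fq$, and if $\pi_P(\fp\cap\fq)$ lies in no proper parabolic subalgebra of $\Lie\bar P$, then $P\subset Q$.
\end{enumerate}
For (P3), choose a maximal torus in $P\cap Q$. The roots of $\bar P$ which occur in $Q$ form a parabolic subset, and by hypothesis this subset is not proper. So $Q$ contains all the roots of $P$.

Fix a set $\Pi$ of simple roots. A \emph{marking} $(J,\underline\lambda)$ consists of a subset $J\subset\Pi$ whose connected components have types $A_{p^{m_1}-1},\dots,A_{p^{m_r}-1}$, together with a forest $\lambda^i$ of weight $m_i\geq1$ for each component. The set $J$ may be empty. For the standard parabolic subgroup $P_J$, fix an identification $\bar P_J=\prod_i\mathrm{PGL}_{p^{m_i}}$, and define the solvable subalgebra
$$\fb(J,\underline\lambda)=\pi_{P_J}^{-1}\Big(\bigoplus_i\fs(\lambda^i)/k\Big).$$
The algebras $\fs(\lambda^i)$ are traceless, and traceless matrices are generated by root vectors. Hence (P1) gives
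\begin{equation}\label{onto}
\pi_{P_J}\big(\fb(J,\underline\lambda)\big)=\bigoplus_i\fs(\lambda^i)/k.
\end{equation}

We use the following analogue of the Borel--Tits theorem.

\begin{thm}\cite[\S1]{PS}\label{boreltits}
Suppose that $p$ is good for $G$, that the derived subgroup of $G$ is simply connected, and that $\fg$ has a nondegenerate invariant symmetric bilinear form. If a subalgebra of $\fg$ has a nonzero ideal consisting of nilpotent elements, then it lies in a proper parabolic subalgebra.
\end{thm}

\begin{lemma}\label{nota}
If $G$ is simple, adjoint, and not of type $A$, then every solvable subalgebra $\fl\subset\fg$ lies in a proper parabolic subalgebra.
\end{lemma}

\begin{proof}
Here $p$ is very good. So $\fg$ has trivial center and is also the Lie algebra of the simply connected cover of $G$, which satisfies the hypotheses of Theorem \ref{boreltits}. We may assume that $\fl$ has a nonzero abelian ideal $\fj$. If $\fj$ consists of nilpotent elements, the theorem applies.

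Otherwise take $a\in\fj$ which is not nilpotent. Then $a^{[p]}$ centralizes $\fl$, and so does its semisimple part $t\neq0$. Choose a maximal torus whose Lie algebra contains $t$. Let $\Phi$ be the root system and $\Phi_t=\{\alpha\in\Phi:d\alpha(t)=0\}$. Because $p$ is good, $\Z\Phi/\Z\Phi_t$ has no $p$-torsion \cite[I.4]{SS}, and hence $\Phi_t=\Phi\cap\mathbb Q\Phi_t$. The centralizer of $t$ is therefore a Levi subalgebra. It is proper since $t$ is not central.
\end{proof}

\begin{prop}\label{redcontain}
Every solvable subalgebra $\fl\subset\fg$ is conjugate into some $\fb(J,\underline\lambda)$.
\end{prop}

\begin{proof}
Let $P$ be minimal among parabolic subgroups with $\fl\subset\fp$. We may assume $P=P_J$. By (P2), the projection of $\pi_P(\fl)$ to the Lie algebra of any simple factor of $\bar P$ lies in no proper parabolic subalgebra. Since $p$ is good for each factor, Lemma \ref{nota} shows that each is some $\mathrm{PGL}_d$. The preimage in $\gl_d$ of the projection is solvable and irreducible. Now apply Proposition \ref{contain}(1) in each factor, and use the surjectivity of $P\to\bar P$.
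\end{proof}

\section{Borel subalgebras}\label{borels}

Consider a list of solvable subalgebras with two properties: every solvable subalgebra is conjugate into a member, and no member is conjugate into a member with a different label. Then the list represents each conjugacy class of Borel subalgebras exactly once. Indeed, a solvable subalgebra containing a member $\fc$ is conjugate into a member, which must be $\fc$, so it equals $\fc$ by dimension. The same reasoning applies within the irreducible or the transitive subalgebras, since those properties pass to larger subalgebras. Section \ref{stable} established the first property, and we turn to the second.

\subsection{Borel subalgebras of $\gl_n$}

The main point is that an irreducible algebra $\fs(\lambda)$ determines its algebra of multiplication operators.

\begin{lemma}\label{functions}
Let $R\subset\End(O_n)$ be a space of commuting operators with $[O_n,R]\subset R$ and $[T_n,R]\subset R$. Then $R\subset O_n$.
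\end{lemma}

\begin{proof}
The $p^{2n}$ operators $x^\beta\partial^\alpha$ with $0\leq\alpha_i,\beta_i<p$ span an irreducible associative algebra. By Burnside's theorem they form a basis of $\End(O_n)$, so every operator has an order as a differential operator. Suppose $R\not\subset O_n$. Since $[f\partial^\alpha,x_i]=\alpha_if\partial^{\alpha}/\partial_i$, brackets with suitable $x_i$ lower the order by exactly one at a time. So $R$ contains an operator $D+f$ with $0\neq D\in W_n$ and $f\in O_n$. Brackets with the $\partial_i$ differentiate the coefficients of this operator, so we may assume that some $D(x_j)$ is a unit.

For $h\in O_n$ the function $D(h)=[D+f,h]$ lies in $R$. It therefore commutes with $D+f$, which means that $D^2(h)=0$. Applying this to $x_j$ and $x_j^2$ gives $0=D^2(x_j^2)=2D(x_j)^2$, a contradiction.
\end{proof}

\begin{lemma}\label{glinjective}
Let $\lambda$ and $\mu$ be forests of weight $n$. If $\fb(\lambda)$ is conjugate into $\fb(\mu)$, or $\fd(\lambda)$ into $\fd(\mu)$, or $\fs(\lambda)$ into $\fs(\mu)$, then $\lambda=\mu$.
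\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

Suppose $\fb(\lambda)\subset g\fb(\mu)g^{-1}$. By Lemma \ref{rankone}, each member of the flag of $\fb(\lambda)$ is stable under the larger algebra. So the two algebras have the same stable subspaces. By Lemma \ref{standard}(4), $g$ carries the flag of $\fb(\mu)$ to that of $\fb(\lambda)$. Hence the two forests have the same length, and $|\lambda_i|=|\mu_i|<n$ for all $i$. Passing to diagonal blocks shows that $\fs(\lambda_i)$ is conjugate into $\fs(\mu_i)$. By induction $\lambda_i=\mu_i$.

Suppose $\fd(\lambda)\subset\sigma\fd(\mu)$. Taking $\gr_0$ gives $\fb(\lambda)\subset\bar\sigma\fb(\mu)$, and the first case applies.

Suppose $\fs(\lambda)\subset g\fs(\mu)g^{-1}$. The abelian ideal $gO_ng^{-1}$ of the larger algebra is normalized by $O_n$ and $T_n$. By Lemma \ref{functions} it equals $O_n$, so conjugation by $g$ induces an automorphism $\sigma$ of $O_n$. Let both Lie algebras act on $O_n$ by commutators. Their images in $W_n$ are $\fd(\lambda)\subset\sigma\fd(\mu)$, and the second case applies.
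\end{proof}

Proposition \ref{contain} and Lemma \ref{glinjective} together prove the first classification.

\begin{thm}\label{glmain}
The maps $\lambda\mapsto\fb(\lambda)$, $\lambda\mapsto\fd(\lambda)$, and $\lambda\mapsto\fs(\lambda)$ are bijections from the forests of weight $n$ onto the conjugacy classes of, respectively,
\begin{enumerate}
\item Borel subalgebras of $\gl_n$;
\item transitive Borel subalgebras of $W_n$;
\item irreducible Borel subalgebras of $\gl_{p^n}$.
\end{enumerate}
\end{thm}

\subsection{Borel subalgebras of $W_n$}

\begin{lemma}\label{winjective}
If $\fw(\lambda,\mu)$ is conjugate into $\fw(\lambda',\mu')$ in $W_n$, then $\lambda=\lambda'$ and $\mu=\mu'$.
\end{lemma}

\begin{proof}
Both algebras are graded. Applying $\gr$, we find a linear automorphism $\sigma$ with $\fw(\lambda,\mu)\subset\fl:=\sigma\fw(\lambda',\mu')$. In degree $0$, formula (\ref{grw}) and Lemma \ref{glinjective} give $\lambda\mu=\lambda'\mu'$. In degree $-1$ we get $|\lambda|\leq|\lambda'|$.

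Suppose the inequality is strict. In the coordinates $x_i,y_j$ belonging to $(\lambda,\mu)$, the algebra $\fl$ then contains a nonzero field $\partial=\sum_jc_j\partial_{y_j}$ with $c_j\in k$. Choose a linear combination $y$ of the $y_j$ with $\partial y=1$. The nonzero field $a=y^2\partial$ lies in $\fn\subset\fl$, and
$$[a,[a,\partial]]=[y^2\partial,-2y\partial]=2a.$$
This contradicts Lemma \ref{extremal}. Hence $|\lambda|=|\lambda'|$. An initial segment of a forest is determined by its weight, so $\lambda=\lambda'$ and $\mu=\mu'$.
\end{proof}

Combining this with Proposition \ref{wcontain} gives the following theorem. Its second sentence is a restatement of the first, by (\ref{grw}), Lemma \ref{standard}(4), and Theorem \ref{glmain}.

\begin{thm}\label{wmain}
The algebras $\fw(\lambda,\mu)$ with $|\lambda|+|\mu|=n$ represent each conjugacy class of Borel subalgebras of $W_n$ exactly once. Equivalently, $\fl\mapsto(\gr_0\fl,\gr_{-1}\fl)$ induces a bijection from these classes to the $\mathrm{GL}_n$-classes of pairs consisting of a Borel subalgebra of $\gl_n$ and a subspace of $k^n$ stable under it.
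\end{thm}

\begin{cor}\label{conjecture}
Every Borel subalgebra of $W_n$ is conjugate to a graded one, and the number of conjugacy classes is $w_n=\sum_{m=0}^nb_mb_{n-m}$. This equals $n+1$ if $n<p$ and exceeds $n+1$ if $n\geq p$. Moreover $w_n\geq2^{\lfloor n/p\rfloor}$.
\end{cor}

\begin{proof}
By (\ref{recursion}), $b_n=1$ for $n<p$, and $b_n\geq b_{n-1}+b_{n-p}\geq2b_{n-p}$ for $n\geq p$.
\end{proof}

\subsection{Borel subalgebras of the Lie algebra of a reductive group}

We keep the notation of Section \ref{parabolic}.

\begin{lemma}\label{redinjective}
If $\fb(J,\underline\lambda)$ is conjugate into $\fb(K,\underline\mu)$, then the two markings are equal.
\end{lemma}

\begin{proof}
Let $\fc=\fb(J,\underline\lambda)$ be contained in $\fc'=g\cdot\fb(K,\underline\mu)$. Put $P=P_J$ and $Q=gP_Kg^{-1}$. Then $\fu_P\subset\fc\subset\fp\cap\fq$. By (\ref{onto}) and the irreducibility of the $\fs(\lambda^i)$, the algebra $\pi_P(\fc)$ lies in no proper parabolic subalgebra. So $P\subset Q$ by (P3).

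By (P2), $P$ corresponds to a choice of flag for each factor $\mathrm{PGL}_d$ of $\bar Q$. The preimage in $\gl_d$ of the corresponding summand of $\pi_Q(\fc')$ is irreducible and solvable. Since $\fu_P\subset\fc'$, this preimage contains $\Hom(k^d/U,U)$ for each member $U$ of the flag. By Lemma \ref{rankone} each such $U$ is $0$ or $k^d$. Hence $P=Q$.

It follows that $J=K$ and $g\in P$. Applying $\pi_P$ and (\ref{onto}) shows that each $\fs(\lambda^i)$ is conjugate into $\fs(\mu^i)$. Lemma \ref{glinjective} now gives $\lambda^i=\mu^i$.
\end{proof}

Together with Proposition \ref{redcontain}, this yields the modular form of the conjugacy theorem.

\begin{thm}\label{redmain}
Let $G$ be a connected reductive group in good odd characteristic. The map $(J,\underline\lambda)\mapsto\fb(J,\underline\lambda)$ is a bijection from markings to $G$-conjugacy classes of Borel subalgebras of $\Lie G$. In particular the number of classes is finite and depends only on $p$ and the root system. Every Borel subalgebra is the Lie algebra of a Borel subgroup if and only if the Dynkin diagram has no subdiagram of type $A_{p-1}$.
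\end{thm}

\subsection{Borel subalgebras of $\gl_\infty$}\label{finitary}

Let $V$ and $V_*$ be vector spaces of any dimension with a nondegenerate pairing, and let $\gl(V,V_*)=V\otimes V_*$. In countable dimension this is $\gl_\infty$. In this section a Borel subalgebra is a maximal locally solvable subalgebra. We use the language of \cite{DP}. The passage from a maximal chain of closed stable subspaces to a generalized flag, and the recovery of the flag from submodules generated by single vectors, follow \cite[\S\S3.1, 4.1]{D}.

The closure of $F\subset V$ is $\overline F=F^{\bot\bot}$. Intersections of closed subspaces are closed, and so is any subspace containing a closed one with finite codimension. For $a\in\gl(V,V_*)$ one has $a\overline F=aF$, because an element of $V_*$ vanishes on $F$ exactly when it vanishes on $\overline F$.

A \emph{generalized flag} is a totally ordered family of pairs of subspaces $F'_\alpha\subsetneq F''_\alpha$ with two properties: $F''_\alpha\subset F'_\beta$ for $\alpha<\beta$, and every nonzero $v\in V$ lies in some $F''_\alpha\setminus F'_\alpha$. We write $(F'_v,F''_v)$ for this pair. Note that $F'_\alpha=\bigcup_{\beta<\alpha}F''_\beta$, an empty union being $0$. The flag is \emph{closed} if each $F''_\alpha$ is closed and each $\overline{F'_\alpha}$ is either $F'_\alpha$ or $F''_\alpha$. A pair is \emph{good} if $F'_\alpha$ is closed.

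A \emph{marked flag} $\F$ is a closed generalized flag whose good pairs have finite codimension, together with an irreducible Borel subalgebra $\fs_\alpha\subset\gl(F''_\alpha/F'_\alpha)$ for each good pair. The possible $\fs_\alpha$ are listed in Theorem \ref{glmain}. Let $\fb(\F)$ consist of the elements of $\gl(V,V_*)$ which stabilize the flag and act on each good quotient through $\fs_\alpha$.

We need the following result of Leinen and Puglisi \cite{LP}: in characteristic other than $2$, a locally solvable Lie algebra of finite rank operators cannot act irreducibly on an infinite-dimensional space.

\begin{thm}\label{finmain}
The map $\F\mapsto\fb(\F)$ is a bijection from marked flags in $V$ to Borel subalgebras of $\gl(V,V_*)$.
\end{thm}

\begin{proof}
We first check that $\fb(\F)$ is locally solvable. It acts trivially on the quotient of any pair which is not good, since $aF''_\alpha=aF'_\alpha$ for such a pair. A finitely generated subalgebra acts faithfully on some finite-dimensional stable subspace $X$. The flag induces a finite stable flag in $X$, and on each quotient the image of the subalgebra is solvable. So the subalgebra is solvable.

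Next let $\fl$ be locally solvable, and choose a maximal chain of closed $\fl$-stable subspaces. For $v\neq0$, let $F'_v$ be the union of the members not containing $v$, and let $F''_v$ be the intersection of those containing $v$. By maximality no closed stable subspace lies strictly between $F'_v$ and $F''_v$. Closures of stable subspaces are stable, so these pairs form a closed generalized flag.

Let $(F',F'')$ be a good pair, and put $E_0=F'+\fl F''$. If $E_0=F'$, then $F'+kv$ is closed and stable for every $v\in F''$, so $\dim F''/F'=1$. Suppose $E_0\neq F'$. Any stable $E$ with $F'\subsetneq E\subset F''$ has closure $F''$, and hence contains $E_0$. Thus $E_0/F'$ is irreducible, and it is finite dimensional by \cite{LP}. So $E_0$ is closed and equals $F''$. In both cases $F''/F'$ is finite dimensional and irreducible. Choosing a Borel subalgebra containing the image of $\fl$ on each good quotient, we obtain a marked flag with $\fl\subset\fb(\F)$.

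It remains to show that $\fb(\F)\subset\fb(\G)$ implies $\F=\G$. For every $\beta$, the algebra $\fb(\F)$ contains $F''_\beta\otimes(F''_\beta)^\bot$. For a good pair $\alpha$, the space $F''_\alpha\otimes(F'_\alpha)^\bot$ stabilizes the flag, maps onto $\gl(F''_\alpha/F'_\alpha)$, and acts trivially on all other quotients. So the image of $\fb(\F)$ on this quotient is all of $\fs_\alpha$.

Let $v\in F''_\alpha\setminus F'_\alpha$. For $\beta<\alpha$ we have $(F''_\beta\otimes(F''_\beta)^\bot)v=F''_\beta$, since $F''_\beta$ is closed. A closed $\fb(\F)$-stable subspace containing $v$ therefore contains $F'_\alpha$. It then contains $F''_\alpha$, by irreducibility if the pair is good and by taking closures otherwise. Thus $F''_v$ is the smallest closed $\fb(\F)$-stable subspace containing $v$, and likewise for $G''_v$ and $\fb(\G)$. Hence $F''_v\subset G''_v$.

The proof of Lemma \ref{rankone} applies to the closed subspace $F''_v$ and the algebra $\fb(\G)$: the functional can be taken in $(F''_v)^\bot$, and only the subalgebra generated by two elements needs to be solvable. So $F''_v$ is $\fb(\G)$-stable, and $G''_v\subset F''_v$. The two flags are therefore equal. On each good quotient the Borel subalgebra chosen in $\F$ is contained in the one chosen in $\G$, so these are equal as well.
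\end{proof}

\subsection{Explicit counts}

Figure \ref{counts} records the number of conjugacy classes for $\gl_n$, $W_n$, and the simple groups. In type $A_{n-1}$, markings are the same as forests of weight $n$. Since $p$ is odd, no component of $J$ has type $A_1$ or $A_3$. So in types $B_n$ and $C_n$ the set $J$ omits the last simple root. In type $D_n$ it omits at least one of the two ends of the fork. There are $b_n$ markings omitting a given end and $b_{n-1}$ omitting both. In the exceptional types, a nonempty $J$ is a single subdiagram $A_4$ (for $p=5$) or $A_6$ (for $p=7$), and it carries the unique forest of weight $1$.

\begin{figure}[ht]
\caption{The number of conjugacy classes of Borel subalgebras.}
\label{counts}
$$\begin{array}{c|c|c}
\text{algebra or type} & p & \text{number of classes}\\ \hline
\gl_n,\ A_{n-1},\ B_n,\ C_n & \text{odd} & b_n\\
D_n\ (n\geq4) & \text{odd} & 2b_n-b_{n-1}\\
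W_n & \text{odd} & \sum_{m=0}^n b_mb_{n-m}\\ \hline
E_6,\ E_7 & 5 & 5,\ 6\\
E_7,\ E_8 & 7 & 2,\ 4\\
\text{other exceptional cases} & \text{good} & 1
\end{array}$$
\end{figure}

For instance, when $p=5$ the numbers $b_1,\dots,b_{10}$ are $1,1,1,1,2,3,4,5,6,8$, and $w_1,\dots,w_{10}$ are $2,3,4,5,8,13,20,29,40,56$.

\subsection{Two examples}

There are two forests of weight $p$. The first consists of $p$ isolated vertices and gives the upper triangular matrices in $\gl_p$. The second is a single edge, and gives the $(p+2)$-dimensional algebra
$$\fs=O_1\oplus k\partial\oplus kx\partial\subset\gl(O_1)=\gl_p.$$
Accordingly $W_p$ has $p+3$ classes of Borel subalgebras. Forests of isolated vertices account for the $p+1$ classes predicted in \cite{YC}. One of the other two is represented by the sum of $\fs$ and all components of $W_p$ of positive degree. The last is represented by $T_p\oplus\fs$, which is maximal solvable although it has dimension only $2p+2$ in an algebra of dimension $p^{p+1}$.

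For the second example, consider irreducible Borel subalgebras of $\gl_{p^n}$. For $n<p$ they are all conjugate to
$$O_n\oplus\bigoplus_{i=1}^n k[x_{i+1},\dots,x_n]\,(k\partial_i\oplus kx_i\partial_i).$$
For $n=p$ there is exactly one further class, that of $O_p\oplus T_p\oplus\fs$. Thus in characteristic $3$ the first nonconjugate irreducible Borel subalgebras occur in $\gl_{27}$, where they have dimensions $53$ and $35$.

\subsection{Remaining cases}

The hypothesis $p>2$ cannot be dropped from the statements above, since $\gl_2$ and $W_1$ are solvable in characteristic $2$. This paper does not treat that characteristic, the exceptional groups in bad characteristic, or the Cartan type series $S$, $H$, and $K$. Theorem \ref{wmain} does constrain the last case: every Borel subalgebra of a subalgebra $\fg\subset W_n$ is the intersection of $\fg$ with a conjugate of some $\fw(\lambda,\mu)$. We do not know which of these intersections are maximal, or whether they form finitely many conjugacy classes.

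\end{document}
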